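\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\trans}{^\top}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bone}{{\bf 1}}

\title{On Guo's perturbation problem for nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
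\maketitle

\begin{abstract}
The nonnegative inverse eigenvalue problem asks for the possible spectra of entrywise nonnegative matrices. In 1997 Guo showed that such a spectrum remains realizable when one real eigenvalue is moved by $t$ and the Perron eigenvalue is raised by $t$, and he asked whether the same holds for symmetric matrices. We answer this question affirmatively for every order, and show that the new matrix can be chosen entrywise at least as large as the old one. The proof uses a one-sided version of the strong spectral property. The same technique shows that a conjugate pair of eigenvalues can be moved a distance $t$ in any direction if the Perron eigenvalue is raised by $2t$, which solves a problem of Guo and Guo. In both settings we determine all additive perturbations that preserve realizability in every order.
\end{abstract}

\noindent{\bf Keywords:} Nonnegative matrix; Symmetric matrix; Inverse eigenvalue problem; Guo perturbation; Strong spectral property
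\medskip

\noindent{\bf AMS subject classifications:} 15A18, 15A29, 15B48, 15B57.

\section{Introduction}

A list $(\lambda_1;\lambda_2,\ldots,\lambda_n)$ of complex numbers is \emph{realizable} if it is the spectrum of an entrywise nonnegative matrix with spectral radius $\lambda_1$. It is \emph{symmetrically realizable} if this matrix can be chosen symmetric. The nonnegative inverse eigenvalue problem (NIEP) and its symmetric version (SNIEP) ask for a description of these two sets of lists; see the survey \cite{JMPP}. For real lists the two problems have the same solution when $n\leq 4$ \cite{Fiedler,LL}, but not in general \cite{JLL}. The SNIEP is already difficult for $n=5$, where the case of trace zero was settled in \cite{Spector} and further obstructions were found recently in \cite{JKS}. For larger $n$, much of what is known rests on operations that turn one realizable list into another.

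A basic operation of this kind is due to Guo \cite{Guo}. If $(\lambda_1;\lambda_2,\ldots,\lambda_n)$ is realizable and $\lambda_2$ is real, then so is
\begin{equation}\label{eq:guo}
(\lambda_1+t;\ \lambda_2\pm t,\ \lambda_3,\ldots,\lambda_n),\qquad t\geq 0.
\end{equation}
Guo asked whether \eqref{eq:guo} also preserves symmetric realizability. By the above, it does for $n\leq 4$. Fiedler's lemma \cite{Fiedler} covers the case in which $\lambda_1$ and $\lambda_2$ are the Perron eigenvalues of two diagonal blocks, Rojo and Soto \cite{RS} obtained results for circulant matrices, and Ellard and \v{S}migoc \cite{ES} showed that \eqref{eq:guo} preserves the class of lists given by the Soules construction.

A second question concerns a pair of non-real eigenvalues $b\pm ic$ in the NIEP. Laffey \cite{Laffey05} proved that the pair can be replaced by $b-t\pm ic$ if $\lambda_1$ is raised by $2t$. Guo and Guo \cite{GG} proved that it can be replaced by $b+t\pm ic$ if $\lambda_1$ is raised by $4t$, and asked for the smallest constant that can take the place of $4$. Wang, Li and Poon \cite{WLP} lowered the constant to $1$ for $n=3$, to $2$ for $n=4$, to $\sqrt5$ for $n=5$, and to $2.25$ for $n\geq 6$. To our knowledge, both questions have remained open.

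Our technique, developed in Section~\ref{sec:increase}, comes from the inverse eigenvalue problem of a graph. There the strong spectral property \cite{BFHHLS} allows a matrix to be moved along its isospectral manifold so that zero entries become nonzero. Lin, Oblak and \v{S}migoc \cite{LOS} observed that the property can be weakened to suit the perturbation at hand: if some entries need not be controlled, then fewer of the matrices commuting with $A$ have to be excluded. We apply this idea to inequalities. If every entry is only required to increase, then only the \emph{nonnegative} matrices commuting with $A$ can obstruct the perturbation, and these are controlled by the Perron--Frobenius theorem. Related perturbation tools are the matrix liberation lemma \cite{BBFHHLSY} and the bifurcation lemma \cite{FHLS}. Nonnegative commuting matrices were introduced to the NIEP by Laffey \cite{Laffey98} in his study of extreme spectra; see \cite{MN} for the symmetric case. What we add is a bound for their effect on a moving spectrum, and a continuation argument that makes the local perturbation global.

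Section~\ref{sec:sym} answers Guo's question. Theorem~\ref{thm:sym} shows that the eigenvalues $\lambda_2,\ldots,\lambda_n$ of a symmetric nonnegative matrix can be moved by arbitrary real numbers $\delta_2,\ldots,\delta_n$, without decreasing any entry of the matrix, provided that $\lambda_1$ is raised by at least $|\delta_2|+\cdots+|\delta_n|$. Section~\ref{sec:complex} proves the corresponding statement about spectra for the NIEP, with complex $\delta_i$. As a consequence, the best constant in the problem of Guo and Guo is $2$ for every $n\geq 4$. In Section~\ref{sec:sharp} we show that no other additive perturbation preserves either kind of realizability in every order.

\subsection{Preliminaries}

We write $M_n(\R)$ for the space of real $n\times n$ matrices and $S_n(\R)$ for the subspace of symmetric ones. Both carry the inner product $\langle X,Z\rangle=\tr(X\trans Z)$. The commutator $AB-BA$ is denoted by $[A,B]$, the zero matrix by $O$, the all-ones vector by $\bone$, and the all-ones matrix by $J$. Inequalities between matrices are entrywise, and $A$ is called \emph{positive} if $A>O$.

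The spectral radius of $A$ is $\rho(A)$. Spectra are listed with algebraic multiplicities. When we say that a nonnegative matrix $A$ has spectrum $(\lambda_1;\lambda_2,\ldots,\lambda_n)$, we mean in particular that $\lambda_1=\rho(A)$; the remaining entries may come in any order.

We use the following standard facts \cite[Chapter~8]{HJ}. If $A\geq O$, then $\rho(A)$ is an eigenvalue of $A$ and is at least as large as every diagonal entry. If $A>O$, then $\rho(A)$ is a simple eigenvalue, and it has positive left and right eigenvectors, the \emph{Perron vectors}. The next lemma is also well known (see, e.g., \cite{Guo,JMPP}), and we recall its short proof.

\begin{lemma}\label{lem:basic}
\mbox{}
\begin{enumerate}
\item[{\rm (a)}] A limit of realizable lists of length $n$ is realizable, and a limit of symmetrically realizable lists of length $n$ is symmetrically realizable.
\item[{\rm (b)}] If $(\lambda_1;\lambda_2,\ldots,\lambda_n)$ is realizable and $\epsilon>0$, then $(\lambda_1+\epsilon;\lambda_2,\ldots,\lambda_n)$ is the spectrum of a positive matrix.
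\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\geq O$ and $\eta>0$, and let $D$ be the diagonal matrix formed from a right Perron vector of $A+\eta J$. All row sums of the positive matrix $D^{-1}(A+\eta J)D$ are equal to $\rho(A+\eta J)$. Letting $\eta\to0$ along a suitable sequence, we obtain a matrix $S\geq O$ that has the same spectrum as $A$ and satisfies $S\bone=\rho(A)\bone$.

The entries of $S$ lie in $[0,\rho(A)]$, and so do the entries of $A$ when $A$ is symmetric. Hence (a) follows by compactness. For (b), the matrix $S+\frac{\epsilon}{n}J$ is positive, has the eigenvector $\bone$ for $\rho(A)+\epsilon$, and induces the same map as $S$ on $\R^n/\R\bone$.
\end{proof}

\section{Increasing all entries of a matrix}\label{sec:increase}

In this section we give a condition under which a prescribed change of the spectrum can be carried out while all entries of the matrix grow. To treat both problems at once, let $\V$ be either $S_n(\R)$ or $M_n(\R)$. Let $\K$ be the space of real skew-symmetric matrices in the first case, and let $\K=M_n(\R)$ in the second.

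For $A\in\V$ and $K\in\K$, the curve $e^{sK}Ae^{-sK}$ stays in $\V$ and has velocity $[K,A]$ at $s=0$. These velocities form the subspace
\[
\T_A=\{[K,A]:K\in\K\}\subseteq\V.
\]
For $X\in\V$ we have $[A,X\trans]\in\K$ and $\langle X,[K,A]\rangle=\tr([A,X\trans]K)$. Therefore
\begin{equation}\label{eq:normal}
X\perp\T_A\quad\text{if and only if}\quad [A,X\trans]=O.
\end{equation}

The strong spectral property with respect to a supergraph $H$ \cite[Section~3]{LOS} excludes those nonzero solutions of \eqref{eq:normal} that vanish on the diagonal and on the edges of $H$. We replace this restriction on the support of $X$ by a restriction on its signs, and we take the intended motion of the spectrum into account.

\begin{definition}
Let $A,B\in\V$. We say that $B$ is \emph{admissible} for $A$ in $\V$ if $\tr(YB)>0$ for every nonzero $Y\in\V$ with $Y\geq O$ and $[A,Y]=O$.
\end{definition}

The following is a one-sided counterpart of \cite[Theorem~3.4]{LOS}.

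\begin{theorem}\label{thm:step}
Suppose that $B$ is admissible for $A$ in $\V$. Then for every sufficiently small $s>0$ there is a matrix $A'\in\V$ that is similar to $A+sB$ and satisfies $A'>A$.
\end{theorem}

\begin{proof}
We first show that the affine space $B+\T_A$ contains a positive matrix. The positive matrices form a nonempty open convex cone in $\V$. If this cone were disjoint from $B+\T_A$, the separation theorem would give a nonzero $X\in\V$ such that
\[
\langle X,B+T\rangle\leq\langle X,P\rangle\qquad\text{for all $T\in\T_A$ and all positive $P\in\V$.}
\]
The left side is bounded above on the subspace $\T_A$, so $X\perp\T_A$. The right side is bounded below on a cone, so it is nonnegative there, and hence $X\geq O$. Letting $P\to O$ gives $\langle X,B\rangle\leq0$. By \eqref{eq:normal}, the matrix $Y=X\trans$ then contradicts the admissibility of $B$.

Thus there is $K\in\K$ with $B+[K,A]>O$. The matrix
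\[
A'=e^{sK}(A+sB)e^{-sK}=A+s\bigl(B+[K,A]\bigr)+O(s^2)
\]
belongs to $\V$, and $A'>A$ when $s>0$ is small.
\end{proof}

Theorem~\ref{thm:step} gives no lower bound on the length of the step. None is needed, because a positive matrix remains bounded away from zero when its entries increase.

\begin{proposition}\label{prop:path}
Let $A\in\V$ be positive, and let $\sigma(t)$, $0\leq t\leq1$, be a continuous family of lists such that $\sigma(0)$ is the spectrum of $A$. Assume that whenever $t<1$ and $C\in\V$ is a matrix with $C\geq A$ and spectrum $\sigma(t)$, there is a matrix $B$, admissible for $C$ in $\V$, such that $C+sB$ has spectrum $\sigma(t+s)$ for all small $s>0$. Then some $A'\in\V$ with $A'\geq A$ has spectrum $\sigma(1)$.
\end{proposition}

\begin{proof}
Let $a>0$ be the smallest entry of $A$. Every matrix $C=(c_{ij})\geq A$ satisfies
\[
a\,c_{ij}\leq c_{ij}c_{ji}\leq (C^2)_{ii}\leq\rho(C)^2 .
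\]
Hence the set of pairs $(t,C)\in[0,1]\times\V$ such that $C\geq A$ and $C$ has spectrum $\sigma(t)$ is bounded. It is also closed, and it contains $(0,A)$. Choose a pair $(t,C)$ in this set with $t$ maximal. If $t<1$, then Theorem~\ref{thm:step} gives a matrix $C'\in\V$ with $C'>C\geq A$ and spectrum $\sigma(t+s)$ for some $s>0$, a contradiction.
\end{proof}

To verify admissibility we use the fact that a nonnegative matrix commuting with a positive matrix shares its Perron vector. For a positive vector $\bu$, define a norm on $\C^n$ by $\|\bx\|_{\bu}=\max_i|x_i|/u_i$.

\begin{lemma}\label{lem:commute}
Let $C>O$ have right Perron vector $\bu$, and let $Y\geq O$ be a nonzero matrix with $[C,Y]=O$. Then there is $r>0$ such that
\[
Y\bu=r\bu\qquad\text{and}\qquad\|Y\bx\|_{\bu}\leq r\|\bx\|_{\bu}\quad\text{for all }\bx\in\C^n.
\]
In particular, $\rho(Y)=r$.
\end{lemma}

\begin{proof}
The vector $Y\bu$ is nonnegative and nonzero, and $CY\bu=\rho(C)Y\bu$. Since $\rho(C)$ is simple, $Y\bu=r\bu$ with $r>0$. For every $i$ we then have
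\[
|(Y\bx)_i|\leq\sum_jy_{ij}u_j\|\bx\|_{\bu}=ru_i\|\bx\|_{\bu}.\qedhere
\]
\end{proof}

\section{Symmetric matrices}\label{sec:sym}

We now take $\V=S_n(\R)$. An orthonormal eigenbasis lets us move all eigenvalues at the same time.

\begin{theorem}\label{thm:sym}
Let $A$ be a symmetric nonnegative matrix with spectrum $(\lambda_1;\lambda_2,\ldots,\lambda_n)$, and let $\mu_1,\ldots,\mu_n$ be real numbers such that
\begin{equation}\label{eq:main}
\mu_1-\lambda_1\geq\sum_{i=2}^n|\mu_i-\lambda_i|.
\end{equation}
Then there is a symmetric matrix $A'\geq A$ with spectrum $(\mu_1;\mu_2,\ldots,\mu_n)$. If the inequality \eqref{eq:main} is strict, then $A'$ can be chosen so that $A'>A$.
\end{theorem}

\begin{proof}
Assume first that $A$ is positive and that \eqref{eq:main} is strict; we find $A'\geq A$. Put $\delta_i=\mu_i-\lambda_i$ and
\[
\sigma(t)=(\lambda_1+t\delta_1;\ \lambda_2+t\delta_2,\ldots,\lambda_n+t\delta_n).
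\]
For $t\geq0$ we have $\lambda_1+t\delta_1\geq|\lambda_i+t\delta_i|$ for all $i$. Let $C\geq A$ be a symmetric matrix with spectrum $\sigma(t)$, and choose orthonormal vectors $\bv_1,\ldots,\bv_n$ with $C\bv_i=(\lambda_i+t\delta_i)\bv_i$. As $C$ is positive, we may take $\bv_1$ to be its Perron vector. Define
\[
B=\sum_{i=1}^n\delta_i\bv_i\bv_i\trans .
\]
Then $C+sB$ has spectrum $\sigma(t+s)$.

Let $Y\geq O$ be a nonzero symmetric matrix that commutes with $C$. By Lemma~\ref{lem:commute}, $\bv_1\trans Y\bv_1=\rho(Y)>0$. Since $Y$ is symmetric, $|\bv_i\trans Y\bv_i|\leq\rho(Y)$ for every $i$. Therefore
\[
\tr(YB)=\sum_{i=1}^n\delta_i\,\bv_i\trans Y\bv_i\geq\rho(Y)\Bigl(\delta_1-\sum_{i=2}^n|\delta_i|\Bigr)>0 .
\]
So $B$ is admissible for $C$, and Proposition~\ref{prop:path} provides $A'$.

Next, let $A$ be any symmetric nonnegative matrix, and let \eqref{eq:main} be strict. For $\epsilon>0$ the matrix $A+\epsilon J$ is positive, and its spectrum can be labeled so that it tends to $(\lambda_1;\lambda_2,\ldots,\lambda_n)$ as $\epsilon\to0$. When $\epsilon$ is small, the strict inequality holds for this spectrum too. By the first part, there is a symmetric matrix $A'\geq A+\epsilon J>A$ with spectrum $(\mu_1;\mu_2,\ldots,\mu_n)$.

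Finally, if equality holds in \eqref{eq:main}, apply the previous case with $\mu_1+1/k$ in place of $\mu_1$, for $k=1,2,\ldots$. The resulting symmetric matrices have bounded spectra, so a subsequence converges, and its limit is the required matrix $A'$.
\end{proof}

The first consequence is the answer to Guo's question. It comes with information about the diagonal.

\begin{corollary}\label{cor:guo}
Let $A$ be a symmetric nonnegative matrix with spectrum $(\lambda_1;\lambda_2,\ldots,\lambda_n)$, and let $t\geq0$. Then both lists
\[
(\lambda_1+t;\ \lambda_2+t,\ \lambda_3,\ldots,\lambda_n)\quad\text{and}\quad(\lambda_1+t;\ \lambda_2-t,\ \lambda_3,\ldots,\lambda_n)
\]
are symmetrically realizable. The second one is realized by a symmetric nonnegative matrix with the same diagonal as $A$.
\end{corollary}

\begin{proof}
Both lists satisfy \eqref{eq:main}. For the second list, $A'\geq A$ and $\tr A'=\tr A$, so the two diagonals agree.
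\end{proof}

Applied to $A=O$, Theorem~\ref{thm:sym} shows that a real list is symmetrically realizable once $\lambda_1\geq|\lambda_2|+\cdots+|\lambda_n|$. Hence, by Lemma~\ref{lem:basic}(a), there is a smallest number $g(\lambda_2,\ldots,\lambda_n)$ that completes given real numbers $\lambda_2,\ldots,\lambda_n$ to a symmetrically realizable list. Any larger number does so as well, so solving the SNIEP amounts to computing $g$. Theorem~\ref{thm:sym} shows that this function satisfies a Lipschitz condition that does not depend on $n$.

\begin{corollary}\label{cor:lip}
For all real numbers $\lambda_2,\ldots,\lambda_n$ and $\mu_2,\ldots,\mu_n$,
\[
|g(\lambda_2,\ldots,\lambda_n)-g(\mu_2,\ldots,\mu_n)|\leq\sum_{i=2}^n|\lambda_i-\mu_i| .
\]
Moreover, the $\ell^1$-distance from a real list $(\lambda_1;\lambda_2,\ldots,\lambda_n)$ to the set of symmetrically realizable lists equals $\max\{0,\ g(\lambda_2,\ldots,\lambda_n)-\lambda_1\}$.
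\end{corollary}

\begin{proof}
If $(\mu_1;\mu_2,\ldots,\mu_n)$ is symmetrically realizable, then Theorem~\ref{thm:sym} gives
\[
g(\lambda_2,\ldots,\lambda_n)\leq\mu_1+\sum_{i=2}^n|\lambda_i-\mu_i|\leq\lambda_1+\sum_{i=1}^n|\lambda_i-\mu_i| .
\]
The first inequality, with $\mu_1=g(\mu_2,\ldots,\mu_n)$, yields the Lipschitz bound. The whole chain yields the lower bound on the distance, and this bound is attained by raising $\lambda_1$ alone.
\end{proof}

In particular, an approximate realization can be turned into an exact one at a controlled cost. We write $\|N\|_*$ for the sum of the singular values of $N$.

\begin{corollary}
Let $M\in S_n(\R)$ have eigenvalues $\lambda_1\geq\cdots\geq\lambda_n$, and let $N\in S_n(\R)$ satisfy $M+N\geq O$. Then $(\lambda_1+\|N\|_*;\ \lambda_2,\ldots,\lambda_n)$ is symmetrically realizable.
\end{corollary}

\begin{proof}
Let $\mu_1\geq\cdots\geq\mu_n$ be the eigenvalues of $M+N$. By Lidskii's theorem \cite[Section~III.4]{Bhatia}, $\sum_{i=1}^n|\lambda_i-\mu_i|\leq\|N\|_*$. Now apply Corollary~\ref{cor:lip}.
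\end{proof}

\begin{remark}
If $A$ commutes with a permutation matrix $P$ such that $P^2=I$, then the matrix $A'$ in Theorem~\ref{thm:sym} can be chosen to commute with $P$. Indeed, $J$ commutes with $P$. When $C$ commutes with $P$, we can take the vectors $\bv_i$ to be eigenvectors of $P$, so that $B$ commutes with $P$. In the proof of Theorem~\ref{thm:step} we may then replace $K$ by $\frac12(K+PKP)$, and the whole construction stays among the matrices commuting with $P$. For instance, \eqref{eq:guo} preserves realizability by bisymmetric matrices.
\end{remark}

\section{Non-real eigenvalues}\label{sec:complex}

In this section $\V=M_n(\R)$. The matrices that occur along the path need not be diagonalizable, so we move one real eigenvalue or one conjugate pair at a time. We do this with the low-rank perturbations of Brauer and Rado \cite{Brauer,Perfect}, which also underlie the earlier work on the problem. The difference is that the perturbation does not have to be nonnegative; it only has to be admissible. Part (a) of the next lemma is essentially Guo's theorem, and we include it because it has the same proof as part (b).

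\begin{lemma}\label{lem:pair}
Let $A$ be a positive matrix with spectrum $(\lambda_1;\lambda_2,\ldots,\lambda_n)$.
\begin{enumerate}
\item[{\rm (a)}] If $\lambda_2$ and $\delta$ are real and $\alpha>|\delta|$, then some matrix $A'\geq A$ has spectrum
\[
(\lambda_1+\alpha;\ \lambda_2+\delta,\ \lambda_3,\ldots,\lambda_n).
\]
\item[{\rm (b)}] If $\lambda_3=\bar\lambda_2$, both $\lambda_2$ and $\lambda_2+\delta$ have positive imaginary part, and $\alpha>2|\delta|$, then some matrix $A'\geq A$ has spectrum
\[
(\lambda_1+\alpha;\ \lambda_2+\delta,\ \lambda_3+\bar\delta,\ \lambda_4,\ldots,\lambda_n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b) by applying Proposition~\ref{prop:path} to
\[
\sigma(t)=(\lambda_1+t\alpha;\ \lambda_2+t\delta,\ \lambda_3+t\bar\delta,\ \lambda_4,\ldots,\lambda_n),\qquad 0\leq t\leq1,
\]
whose first entry has the largest modulus. Let $C\geq A$ have spectrum $\sigma(t)$ and right Perron vector $\bu$. Let $E\subseteq\C^n$ be the eigenspace of $C$ for the non-real eigenvalue $\lambda_2+t\delta$. The spaces $\C\bu$, $E$ and $\bar E$ belong to three different eigenvalues, so their sum is direct.

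Choose $\bv\in E$ with $\|\bv\|_{\bu}=1$, and an index $k$ with $|v_k|=u_k$. Let $\varphi$ be a complex row vector such that
\[
\varphi\bx=x_k/v_k\quad\text{for }\bx\in E,\qquad\varphi\bx=0\quad\text{for }\bx\in\C\bu\oplus\bar E.
\]
Then $\varphi\bv=1$, and $|\varphi\bx|\leq\|\bx\|_{\bu}$ for all $\bx\in E$. Let $\psi$ be the left Perron vector of $C$, written as a row and normalized by $\psi\bu=1$. It vanishes on $E$ and on $\bar E$. Define the real matrix
\[
B=\alpha\,\bu\psi+\delta\,\bv\varphi+\bar\delta\,\bar\bv\bar\varphi .
\]
We have $B\bu=\alpha\bu$, $B\bv=\delta\bv$ and $B\bar\bv=\bar\delta\bar\bv$. Moreover, the range of $B$ lies in the $C$-invariant space $U$ spanned by $\bu$, $\bv$ and $\bar\bv$, so $C+sB$ and $C$ induce the same map on $\C^n/U$. Hence $C+sB$ has spectrum $\sigma(t+s)$.

Let $Y\geq O$ be a nonzero matrix that commutes with $C$, and let $r>0$ be as in Lemma~\ref{lem:commute}. The vector $Y\bv$ lies in $E$, so $|\varphi Y\bv|\leq\|Y\bv\|_{\bu}\leq r$. Therefore
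\[
\tr(YB)=\alpha\,\psi Y\bu+2\re(\delta\,\varphi Y\bv)\geq r(\alpha-2|\delta|)>0 .
\]
Thus $B$ is admissible for $C$, and (b) follows.

For (a), move only $\lambda_1$ and $\lambda_2$, and let $E$ be the real eigenspace of $C$ for $\lambda_2+t\delta$. This eigenvalue differs from $\rho(C)$, since $\rho(C)$ is simple. Choose $\bv$ and $\varphi$ as before, now real and with $\varphi\bu=0$, and put $B=\alpha\,\bu\psi+\delta\,\bv\varphi$. The same computation gives $\tr(YB)\geq r(\alpha-|\delta|)>0$.
\end{proof}

The spectrum of a real matrix is closed under complex conjugation, and a perturbation has to respect this.

\begin{definition}
Complex numbers $\delta_2,\ldots,\delta_n$ are \emph{compatible} with $(\lambda_1;\lambda_2,\ldots,\lambda_n)$ if there is a permutation $\pi$ of $\{2,\ldots,n\}$ such that $\pi^2$ is the identity, $\lambda_{\pi(i)}=\bar\lambda_i$, and $\delta_{\pi(i)}=\bar\delta_i$ for all $i$.
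\end{definition}

This definition allows a double real eigenvalue to split into a conjugate pair, and a conjugate pair to merge on the real axis.

\begin{theorem}\label{thm:complex}
Let $(\lambda_1;\lambda_2,\ldots,\lambda_n)$ be realizable, let $\delta_2,\ldots,\delta_n$ be compatible with it, and let $\delta_1\geq|\delta_2|+\cdots+|\delta_n|$. Then $(\lambda_1+\delta_1;\ \lambda_2+\delta_2,\ldots,\lambda_n+\delta_n)$ is realizable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(b), we may always raise the Perron eigenvalue further. So it suffices to treat the orbits of $\pi$ one after another, raising the Perron eigenvalue by at most $|\delta_i|$ for a fixed point $i$, and by at most $2|\delta_i|$ for an orbit $\{i,\pi(i)\}$ of size two. Fix $\epsilon>0$, and let $A$ be a positive matrix with spectrum $(\lambda_1+\epsilon;\lambda_2,\ldots,\lambda_n)$.

If $i$ is a fixed point, then $\lambda_i$ and $\delta_i$ are real. Apply Lemma~\ref{lem:pair}(a) to $A$ with $\alpha=|\delta_i|+\epsilon$, let $\epsilon\to0$, and use Lemma~\ref{lem:basic}(a).

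For an orbit of size two, we have to replace a pair $\lambda,\bar\lambda$ by a pair $\mu,\bar\mu$ at a cost of at most $2|\mu-\lambda|$. Choosing both $\lambda$ and $\mu$ in the closed upper half-plane does not increase $|\mu-\lambda|$, so we do this.

We claim that there is a number $\lambda'$ with $\im\lambda'>0$ and $|\lambda'-\lambda|\leq\epsilon$, and a positive matrix whose spectrum is that of $A$ with $\lambda,\bar\lambda$ replaced by $\lambda',\bar\lambda'$. If $\lambda$ is not real, take $\lambda'=\lambda$. If $\lambda$ is real, it is a multiple eigenvalue of $A$. In a suitable real basis, $A$ is then block upper triangular with leading block $\left(\begin{smallmatrix}\lambda&c\\0&\lambda\end{smallmatrix}\right)$. Replace this block by
\[
\begin{pmatrix}\lambda&c\\-\eta^2/c&\lambda\end{pmatrix}\ \text{ if }c\neq0,\qquad\text{and by}\qquad\begin{pmatrix}\lambda&\eta\\-\eta&\lambda\end{pmatrix}\ \text{ if }c=0.
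\]
The new block has eigenvalues $\lambda\pm i\eta$. For small $\eta>0$ the resulting matrix is still positive in the original basis and has the same Perron eigenvalue. This proves the claim.

Apply Lemma~\ref{lem:pair}(b) to the matrix from the claim, with $\delta=\mu+i\epsilon-\lambda'$ and $\alpha=2|\delta|+\epsilon$. As $\epsilon\to0$, the new pair tends to $\mu,\bar\mu$, and the new Perron eigenvalue tends to $\lambda_1+2|\mu-\lambda|$. Lemma~\ref{lem:basic}(a) completes the proof.
\end{proof}

We can now solve the problem of Guo and Guo. For $n=3$ the constant $1$ is sufficient by \cite{WLP}.

\begin{corollary}\label{cor:gg}
Let $n\geq4$, let $(\lambda_1;\ b+ic,\ b-ic,\ \lambda_4,\ldots,\lambda_n)$ be realizable, where $b,c\in\R$, and let $t\geq0$. Then
\[
(\lambda_1+2t;\ b+t+ic,\ b+t-ic,\ \lambda_4,\ldots,\lambda_n)
\]
is realizable. For no $n\geq4$ can $2t$ be replaced by $\gamma t$ with $\gamma<2$.
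\end{corollary}

\begin{proof}
The first statement is a case of Theorem~\ref{thm:complex}. For the second, start from $(1;i,-i,-1,0,\ldots,0)$, the spectrum of a directed $4$-cycle together with $n-4$ isolated vertices. The sum of the cubes of the perturbed list is
\[
(1+\gamma t)^3+2(t^3-3t)-1=3(\gamma-2)t+O(t^2).
\]
If $\gamma<2$, this is negative for small $t>0$, whereas $\tr(A^3)\geq0$ for every $A\geq O$.
\end{proof}

\section{Universal perturbations}\label{sec:sharp}

Theorems~\ref{thm:sym} and~\ref{thm:complex} charge each eigenvalue separately for its displacement. One might hope to pay less when several eigenvalues move together, for instance when they all increase. We show that this is impossible for a rule that is to hold in every order. In this section, \emph{adding} $(\delta_1,\ldots,\delta_k)$ to a list of length $n\geq k$ means adding $\delta_i$ to its $i$th entry for $i\leq k$ and keeping the other entries.

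In the symmetric case we use odd cycles, which are determined by their spectra among all symmetric nonnegative matrices.

\begin{lemma}\label{lem:cycle}
Let $n\geq5$ be odd, and let $A_n$ be the adjacency matrix of the $n$-cycle. Every symmetric nonnegative matrix with the same spectrum as $A_n$ is permutation similar to $A_n$.
\end{lemma}

\begin{proof}
Let $A$ be such a matrix, and let $G$ be the graph of its nonzero entries, with loops allowed. We have $\tr(A^j)=0$ for odd $j<n$, and $\tr(A^n)=\tr(A^2)=2n$. Hence $G$ has no loops and no odd cycle of length less than $n$, but it has a closed walk of length $n$. So $G$ contains an $n$-cycle. A chord would create a shorter odd cycle, and therefore $G$ is an $n$-cycle.

Let $w_1,\ldots,w_n>0$ be the edge weights. Every closed walk of length $n$ goes once around the cycle, so the two trace identities become $\prod_iw_i=1$ and $\sum_iw_i^2=n$. Equality holds in the inequality between the arithmetic and geometric means of the numbers $w_i^2$, so all weights are equal to $1$.
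\end{proof}

\begin{theorem}\label{thm:sharpsym}
For real numbers $\delta_1,\ldots,\delta_k$, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\delta_1\geq|\delta_2|+\cdots+|\delta_k|$.
\item[{\rm (ii)}] Adding $(\delta_1,\ldots,\delta_k)$ to any symmetrically realizable list of length at least $k$ gives the spectrum of a symmetric nonnegative matrix.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sym}, (i) implies (ii). Suppose that (ii) holds and (i) fails. The eigenvalues of $A_n$ are $2\cos(2\pi j/n)$, $0\leq j<n$. For large odd $n$ we can list them as $\theta=(\theta_1;\theta_2,\ldots,\theta_n)$, with $\theta_1=2$, so that for $2\leq i\leq k$ the number $\theta_i$ is as close as we like to $0$ if $\delta_i\geq0$, and to $-2$ if $\delta_i<0$. Then $(\theta_i^2-2)\delta_i$ is close to $-2|\delta_i|$. Since (i) fails, we can thus fix $n$ and $\theta$ such that
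\begin{equation}\label{eq:neg}
\sum_{i=1}^k(\theta_i^2-2)\delta_i<0 .
\end{equation}

Apply (ii) to the list $\theta/t$ and multiply the result by $t$. This gives, for each $t>0$, a symmetric nonnegative matrix $M_t$ whose spectrum is obtained by adding $(t\delta_1,\ldots,t\delta_k)$ to $\theta$. Along some sequence $t\to0$, the matrices $M_t$ converge. By Lemma~\ref{lem:cycle}, the limit is permutation similar to $A_n$.

Every symmetric nonnegative matrix $M=(m_{ij})$ satisfies
\[
\tr(M^3)\geq3\sum_im_{ii}\sum_{j\neq i}m_{ij}^2,
\]
as we see by keeping only the closed walks of length three that use exactly one loop. For $M=M_t$, each inner sum tends to $2$ along our sequence. Hence $\tr(M_t^3)\geq(6-o(1))\tr(M_t)$. On the other hand, since $\tr(A_n)=\tr(A_n^3)=0$,
\[
\tr(M_t)=t\sum_{i=1}^k\delta_i\qquad\text{and}\qquad\tr(M_t^3)=3t\sum_{i=1}^k\theta_i^2\delta_i+O(t^2).
\]
Dividing by $3t$ and passing to the limit gives $\sum_i\theta_i^2\delta_i\geq2\sum_i\delta_i$, which contradicts \eqref{eq:neg}.
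\end{proof}

Without symmetry, a single trace inequality is enough.

\begin{theorem}\label{thm:sharpcomplex}
Let $\delta_1$ be real, and let the list $\delta_2,\ldots,\delta_k$ be closed under complex conjugation. The following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\delta_1\geq|\delta_2|+\cdots+|\delta_k|$.
\item[{\rm (ii)}] Adding $(\delta_1,\ldots,\delta_k)$ to any realizable list with which $\delta_2,\ldots,\delta_k,0,\ldots,0$ are compatible gives the spectrum of a nonnegative matrix.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:complex}, (i) implies (ii). Suppose that (i) fails. For even $q\geq4$, the spectrum $\theta$ of $k$ disjoint directed $q$-cycles consists of the $q$th roots of unity, each taken $k$ times. The sum of its squares is zero.

Put $\theta_1=1$, and choose $\theta_2,\ldots,\theta_k$ from the remaining entries as follows. If $\delta_i$ is real, choose $\theta_i=\pm1$ with $\theta_i\delta_i=-|\delta_i|$. For each non-real pair $\delta_i,\bar\delta_i$, choose a pair $\theta_i,\bar\theta_i$ for which $\theta_i\delta_i$ is as close as possible to $-|\delta_i|$. The perturbation is then compatible with $\theta$. For large $q$, the real number $\sum_{i=1}^k\theta_i\delta_i$ is close to $\delta_1-\sum_{i\geq2}|\delta_i|$, and so it is negative.

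After we add $(t\delta_1,\ldots,t\delta_k)$ to $\theta$, the sum of the squares becomes $2t\sum_i\theta_i\delta_i+O(t^2)$. This is negative for small $t>0$, whereas $\tr(A^2)\geq0$ for every $A\geq O$. Hence (ii) fails for the realizable list $\theta/t$.
\end{proof}

We close with two examples that mark the limits of these results.

\begin{example}
In Theorems~\ref{thm:sharpsym} and~\ref{thm:sharpcomplex} the order must be allowed to exceed $k$. For a fixed order $n\geq3$, adding $(t,t,\ldots,t)$ with $t>0$ to all $n$ entries preserves both kinds of realizability, since it corresponds to replacing $A$ by $A+tI$, and yet it violates condition (i). We do not determine all perturbations that preserve realizability in one fixed order.
\end{example}

\begin{example}
The similarity in Theorem~\ref{thm:step} moves the Perron vector, and for symmetric matrices this cannot be avoided. The matrix
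\[
\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}
\]
has constant row sums and spectrum $(1;1,-1)$. Suppose that, for some $t>0$, the list $(1+t;1,-1-t)$ is realized by a symmetric nonnegative matrix with constant row sums. Its Perron eigenvalue is simple, so its graph is connected. The negative of the Perron eigenvalue is also an eigenvalue, so the graph is bipartite. Adding up the entries between the two parts shows that the parts have the same size, which is impossible on three vertices. Thus Corollary~\ref{cor:guo} has no analogue for multiples of symmetric doubly stochastic matrices.
\end{example}

\end{document}
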